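\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\modA}{\mathrm{mod}\,A}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Fac}{\mathrm{Fac}\,}
\newcommand{\Sub}{\mathrm{Sub}\,}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\title{Bricks and the growth of endomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that a finite dimensional algebra has finitely many bricks if and only if $\dim\End(X)\geq c\,(\dim X)^2$ for some $c>0$ and all modules $X$.
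This is also equivalent to the condition that, in every space $\Hom(X,Y)$, a fixed proportion of the dimension is accounted for by one matrix block over one brick.
The first result is a quantitative variant of the second brick-Brauer--Thrall conjecture; the conjecture itself is not proved here.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Let $A$ be a finite dimensional algebra over a field $k$.
A {\it brick} is a module whose endomorphism algebra is a division algebra, and $A$ is {\it brick-finite} if it has finitely many bricks up to isomorphism.
Demonet, Iyama and Jasso (\cite{DIJ}) identified the brick-finite algebras with the $\tau$-tilting finite ones, and Schroll and Treffinger (\cite{ST}) showed that they are the algebras whose bricks have bounded dimension.
The class contains all representation-finite algebras and all local algebras, and hence many wild algebras.

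Suppose for a moment that $k$ is algebraically closed.
The {\it second brick-Brauer--Thrall conjecture} (\cite{Mo,STV}) predicts that a brick-infinite algebra has infinitely many bricks of some fixed dimension.
Mousavand and Paquette (\cite{MP-E}) proved it for algebras which have a rational ray outside the $g$-vector fan; see also \cite{Asai,MP-tau} for recent progress.
They also related it to Hom-orthogonal modules (\cite{MP-hom}). From that point of view the conjecture reads as follows (\S\ref{subsec_conj}):
\begin{quote}
The algebra $A$ is brick-finite if and only if $\dim\Hom(X,Y)\geq 1$ whenever $X$ and $Y$ lie in one irreducible component of the variety of $d$-dimensional modules, $d\geq 1$.
\end{quote}
This paper contains two results:
\begin{itemize}
\item[(1)] Theorem \ref{thm_end} (Theorem \ref{thm_01}): the statement above holds when the bound $1$ is replaced by $c\,d^2$, and
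\item[(2)] Theorem \ref{thm_hom} (Theorem \ref{thm_02}): over a brick-finite algebra, and only over such an algebra, $\dim\Hom(X,Y)$ is given up to a bounded factor by a product of multiplicities of a brick.
\end{itemize}

\subsection*{Quadratic growth of endomorphisms}
We write $|X|=\dim_kX$. For a brick $B$ we put
\[
q_B(X):=\max\{r\mid X\twoheadrightarrow B^{r}\},\qquad
s_B(X):=\max\{r\mid B^{r}\hookrightarrow X\}.
\]
\begin{thm}\textup{($=$ Theorem \ref{thm_end})}\label{thm_01}
Over any field, the following are equivalent.
\begin{itemize}
\item[\textup{(1)}] $A$ is brick-finite.
\item[\textup{(2)}] There is $\varepsilon>0$ such that for every module $X$ some brick $B$ satisfies both $q_B(X)\geq\varepsilon|X|$ and $s_B(X)\geq\varepsilon|X|$.
\item[\textup{(3)}] There is $c>0$ such that $\dim\End(X)\geq c\,|X|^2$ for every module $X$.
\end{itemize}
If $k$ is algebraically closed, they are also equivalent to the following.
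\begin{itemize}
\item[\textup{(4)}] There is $c>0$ such that, for every $d$, we have $\dim\Hom(X,Y)\geq c\,d^2$ whenever $X$ and $Y$ lie in one irreducible component of the variety of $d$-dimensional modules.
\end{itemize}
\end{thm}
Two cases of (3) are classical. For a local algebra one counts maps from the top of $X$ to its socle. For a Dynkin quiver one uses the positivity of the Tits form.
Neither argument applies to a general brick-finite algebra.

The theorem rules out intermediate growth: a sequence of modules with $\dim\End(X)=o(|X|^2)$ already forces the existence of arbitrarily large bricks.
Sequences of indecomposable $\tau$-rigid modules with this property have been studied under the name {\it $\tau$-convergence} (see \cite[\S 1]{MP-E}). Here the modules are arbitrary.

\subsection*{Dimensions of spaces of homomorphisms}
An epimorphism $X\twoheadrightarrow B^q$ and a monomorphism $B^s\hookrightarrow Y$ embed the matrix space $\Hom(B^q,B^s)$ in $\Hom(X,Y)$. Hence
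\begin{equation}\label{eq_beta}
\beta(X,Y):=\max_{B\text{ brick}}\;q_B(X)\,s_B(Y)\,\dim\End(B)\ \leq\ \dim\Hom(X,Y).
\end{equation}
It is well known that the two sides vanish together. We determine when they are comparable.
\begin{thm}\textup{($=$ Theorem \ref{thm_hom})}\label{thm_02}
The algebra $A$ is brick-finite if and only if there is a constant $C$ such that
\[
\dim\Hom(X,Y)\leq C\,\beta(X,Y)\quad\text{for all modules $X$ and $Y$.}
\]
\end{thm}
The constants in both theorems are explicit.

\subsection*{Contents}
In \S\ref{sec_pre} we recall what we need about bricks and torsion classes.
The two main estimates are established in \S\ref{sec_quot} and \S\ref{sec_filt}.
The theorems are stated with their constants in \S\ref{sec_statement} and proved in \S\ref{sec_proof}.
In \S\ref{sec_app} we compare the best constant $c$ with the size of the largest brick, bound the ranks of elements of a minimal brick-infinite algebra on its bricks, and return to the conjecture.

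\subsection*{Comments}
\noindent (1)
Our results fall short of the second brick-Brauer--Thrall conjecture.
In Theorem \ref{thm_01} the new implications are those starting from (1); the way back follows quickly from \cite{ST}.
To prove the conjecture one would still have to show that the lower bound $1$ on all components implies the lower bound $c\,d^2$.

\smallskip

\noindent (2)
Splitting a space of homomorphisms along a torsion pair is used by Bridgeland (\cite[\S 4]{Br}) and Nagao (\cite[\S 7.1]{Na}) to obtain identities in Hall algebras.
We use the same splitting along a chain of torsion pairs which depends on $X$, and we record only dimensions.

\smallskip

\noindent (3)
For a fixed module $N$, Crawley-Boevey (\cite{CB}) and Fei (\cite{Fei}) compute the asymptotic dimension of the space of homomorphisms between $N$ and a {\it general} representation or presentation, by optimizing over the submodules or quotients of $N$.
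Proposition \ref{prop_one} is a cruder estimate of this kind, but it holds for every module.

\section{Preliminary}\label{sec_pre}
The field $k$ is arbitrary unless stated otherwise, and $A\neq0$.
Modules are finite dimensional right modules, and $\modA$ is their category.
We abbreviate
\[
\hom(X,Y):=\dim_k\Hom_A(X,Y),\qquad \en(X):=\hom(X,X).
\]
The maximum of the empty set is $0$.
We use the $k$-duality between $\modA$ and $\mathrm{mod}\,A^{\mathrm{op}}$. It preserves bricks and exchanges $q$ with $s$.

\subsection{Bricks}
The following lemma is standard.
\begin{lem}\label{lem_image}
If $\Hom(X,Y)\neq0$, then some brick is both a quotient of $X$ and a submodule of $Y$.
\end{lem}
\begin{proof}
Let $B$ be the image of a non-zero map $X\to Y$ of minimal rank.
For $0\neq g\in\End(B)$, the composition $X\twoheadrightarrow B\overset{g}{\to}B\hookrightarrow Y$ is non-zero and has the same rank as $g$. So $g$ is invertible.
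\end{proof}
Let $B$ and $B'$ be bricks. If $B'$ is a quotient of $B$, then $q_{B'}\geq q_B$. If $B'$ is a submodule of $B$, then $s_{B'}\geq s_B$.
Since $B$ is a non-zero vector space over $\End(B)$, we also have
\begin{equation}\label{eq_div}
\en(B)\leq|B|.
\end{equation}

\subsection{Torsion classes}
A {\it torsion class} is a full subcategory $\T\subset\modA$ closed under quotients and extensions.
For a class $\mathcal S$ of modules, let $\mathcal S^\perp$ consist of the modules which receive no non-zero map from $\mathcal S$.
The classes $\T^\perp$ are the {\it torsion-free classes}.
Every module $X$ has a unique submodule $t_\T X\in\T$ with $X/t_\T X\in\T^\perp$, and every map $X\to Y$ sends $t_\T X$ into $t_\T Y$.
If $\T$ is the smallest torsion class containing $\mathcal S$, then $\T^\perp=\mathcal S^\perp$.

\begin{lem}\label{lem_layer}
If $\U\subsetneq\T$ are torsion classes, then $\T\cap\U^\perp$ contains a brick.
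\end{lem}
\begin{proof}
Take $X\in\T$ with $X\notin\U$. Then $W=X/t_\U X$ is a non-zero module in $\T\cap\U^\perp$.
By Lemma \ref{lem_image} some brick is both a quotient and a submodule of $W$.
\end{proof}

\subsection{Brick-finite algebras}
Let $\Fac M$ (resp.\ $\Sub M$) be the class of quotients (resp.\ submodules) of finite direct sums of copies of $M$.
\begin{thm}[\cite{AIR,DIJ,ST}]\label{thm_known}
The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $A$ is brick-finite.
\item[\textup{(b)}] There are finitely many torsion classes, and each has the form $\Fac M$.
\item[\textup{(c)}] The lengths of chains of torsion classes are bounded.
\item[\textup{(d)}] The dimensions of bricks are bounded.
\end{itemize}
\end{thm}
For (a), (b) and (c) see \cite[\S\S 3--4]{DIJ} together with \cite[Theorems 2.7 and 2.35]{AIR}. The equivalence with (d) is the main theorem of \cite{ST}.

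\begin{defn}\label{defn_u}
Let $A$ be brick-finite.
\begin{itemize}
\item[\textup{(1)}] Let $\ell$ be the largest length of a chain $0=\T_0\subsetneq\cdots\subsetneq\T_\ell=\modA$ of torsion classes.
\item[\textup{(2)}] Let $u$ be the least integer such that every torsion class has the form $\Fac M$ with $|M|\leq u$, and every torsion-free class has the form $\Sub N$ with $|N|\leq u$.
\end{itemize}
\end{defn}
The number $u$ exists by Theorem \ref{thm_known} (b) for $A$ and $A^{\mathrm{op}}$.

\section{Quotients of large multiplicity}\label{sec_quot}
\subsection{Maps to a fixed module}
In this subsection $A$ need not be brick-finite.
\begin{prop}\label{prop_one}
For any modules $X$ and $N$ we have
\[
\hom(X,N)\leq 2\,|N|^3\cdot\max\{q_B(X)\mid B\subset N\text{ is a brick}\}.
\]
\end{prop}
\begin{proof}
Let $m$ denote the maximum. We may assume $\Hom(X,N)\neq0$, and then $m\geq1$ by Lemma \ref{lem_image}.

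As in the construction of Harder--Narasimhan filtrations, choose a non-zero submodule $L\subset N$ for which
\[
\sigma:=\hom(X,L)/|L|
\]
is maximal. Then $\hom(X,N)\leq\sigma|N|$, and every proper submodule $L'\subsetneq L$ satisfies
\begin{equation}\label{eq_slope}
\hom(X,L)-\hom(X,L')\geq\sigma\,(|L|-|L'|)\geq\sigma.
\end{equation}
Put $r:=\lfloor\sigma/|L|^2\rfloor$. We claim that $L^r$ is a quotient of $X$.

Take $f\in\Hom(X,L^r)$ of maximal rank and suppose that it is not surjective.
Then one of the inclusions $\iota\colon L\to L^r$ of a summand does not land in $\im f$. So $L':=\iota^{-1}(\im f)$ is a proper submodule of $L$.
Choose a $k$-subspace $V\subset X$ which $f$ maps bijectively onto $\im f$. We have $|V|<r|L|$.

Let $g\in\Hom(X,L)$ vanish on $V$. The image of $f+\iota g$ contains $f(V)=\im f$, so it equals $\im f$ by the maximality of the rank. Hence $g(X)\subset L'$.
This shows that the kernel of the restriction map
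\[
\Hom_A(X,L)\longrightarrow\Hom_k(V,L)
\]
is contained in $\Hom_A(X,L')$. Therefore
\[
\hom(X,L)-\hom(X,L')\leq|V|\,|L|<r|L|^2\leq\sigma,
\]
which contradicts \eqref{eq_slope}. The claim follows.

By Lemma \ref{lem_image}, some brick $B\subset N$ is a quotient of $L$. The claim gives $m\geq q_B(X)\geq r$. Thus
\[
\hom(X,N)\leq\sigma|N|<(r+1)\,|L|^2\,|N|\leq 2m\,|N|^3.\qedhere
\]
\end{proof}

\subsection{Sizes of torsion and torsion-free parts}
Let $A$ be brick-finite and put
\[
K:=2u^4.
\]
\begin{prop}\label{prop_parts}
For every torsion class $\T$ and all modules $X$, $Y$ we have
\begin{align}
|X/t_\T X|&\leq K\cdot\max\{q_B(X)\mid B\in\T^\perp\text{ is a brick}\},\label{eq_free}\\
|t_\T Y|&\leq K\cdot\max\{s_B(Y)\mid B\in\T\text{ is a brick}\}.\label{eq_tors}
\end{align}
\end{prop}
\begin{proof}
Write $\T^\perp=\Sub N$ with $|N|\leq u$, and put
\[
h:=\hom(X,N)=\hom(X/t_\T X,N).
\]
The maps from $X/t_\T X$ to $N$ have no common kernel. So a basis of the space of these maps embeds $X/t_\T X$ in $N^h$, and $|X/t_\T X|\leq uh$.
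Every submodule of $N$ lies in $\T^\perp$, so \eqref{eq_free} follows from Proposition \ref{prop_one}.
The inequality \eqref{eq_tors} is the dual statement.
\end{proof}

\section{Filtration by multiplicities}\label{sec_filt}
Let $A$ be brick-finite and fix a module $X$.
List the isomorphism classes of bricks as $B_1,\ldots,B_p$ in such a way that
\[
q_{B_1}(X)\geq q_{B_2}(X)\geq\cdots\geq q_{B_p}(X).
\]
Let $\T_j$ be the smallest torsion class containing $B_1,\ldots,B_j$. Since simple modules are bricks, we get a chain
\[
0=\T_0\subset\T_1\subset\cdots\subset\T_p=\modA.
\]
For any module $Y$ we put $Y_j:=t_{\T_j}Y$. In particular $X_j=t_{\T_j}X$.

\begin{prop}\label{prop_key}
For every module $Y$ and every $1\leq j\leq p$ there is a single brick $B$ such that
\[
|X/X_{j-1}|\leq K\,q_B(X)\quad\text{and}\quad |Y_j|\leq K\,s_B(Y).
\]
\end{prop}
\begin{proof}
None of $B_1,\ldots,B_{j-1}$ lies in $\T_{j-1}^\perp$. So \eqref{eq_free} and the choice of the order give
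\[
|X/X_{j-1}|\leq K\,q_{B_j}(X).
\]
By \eqref{eq_tors} there is a brick $B'\in\T_j$ with
\[
|Y_j|\leq K\,s_{B'}(Y).
\]
As $B'$ is a non-zero module in $\T_j$, it does not lie in $\T_j^\perp=\{B_1,\ldots,B_j\}^\perp$.
Hence $\Hom(B_i,B')\neq0$ for some $i\leq j$.
By Lemma \ref{lem_image} there is a brick $B$ which is a quotient of $B_i$ and a submodule of $B'$. Then
\[
q_B(X)\geq q_{B_i}(X)\geq q_{B_j}(X),\qquad s_B(Y)\geq s_{B'}(Y).\qedhere
\]
\end{proof}

\section{Statements}\label{sec_statement}
\subsection{Endomorphisms}
\begin{defn}
We put
\[
c(A):=\inf_{X\neq0}\frac{\en(X)}{|X|^2}.
\]
\end{defn}
When $k$ is algebraically closed, $\rep(A,d)$ denotes the affine variety of $A$-module structures on $k^d$.

\begin{thm}\label{thm_end}
The algebra $A$ is brick-finite if and only if $c(A)>0$.
More precisely, if $A$ is brick-finite, then the following hold.
\begin{itemize}
\item[\textup{(i)}] For every module $X$ there is a brick $B$ with
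\[
q_B(X)\geq\frac{|X|}{4u^4}\quad\text{and}\quad s_B(X)\geq\frac{|X|}{4u^4}.
\]
\item[\textup{(ii)}] We have $c(A)\geq 1/(16u^8)$.
\item[\textup{(iii)}] If $k$ is algebraically closed and $X$, $Y$ lie in one irreducible component of $\rep(A,d)$, then $\hom(X,Y)\geq d^2/(16u^8)$.
\end{itemize}
\end{thm}
This contains Theorem \ref{thm_01}. Indeed, in that theorem (2) implies (3) by \eqref{eq_beta}, and (4) implies (3) by taking $X=Y$.

\subsection{Homomorphisms}
\begin{defn}
Let $C(A)\in[1,\infty]$ be the infimum of the numbers $C$ such that $\hom(X,Y)\leq C\,\beta(X,Y)$ for all modules $X$ and $Y$.
\end{defn}
Note that the maximum defining $\beta$ in \eqref{eq_beta} runs over all bricks, even when there are infinitely many.
\begin{thm}\label{thm_hom}
The algebra $A$ is brick-finite if and only if $C(A)<\infty$. In this case
\[
\ell\leq C(A)\leq 4\,\ell\,u^8.
\]
\end{thm}

\section{Proof}\label{sec_proof}
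\subsection{Proof of Theorem \ref{thm_end}}\label{subsec_pf_end}
Suppose $c(A)>0$. By \eqref{eq_div}, every brick satisfies $|B|\leq 1/c(A)$. So $A$ is brick-finite by Theorem \ref{thm_known}.

Now let $A$ be brick-finite and let $X\neq0$. We use the filtration
\[
0=X_0\subset X_1\subset\cdots\subset X_p=X
\]
of \S\ref{sec_filt}. Let $j\geq1$ be the first index with $|X_j|\geq|X|/2$. Then also $|X/X_{j-1}|\geq|X|/2$.
Proposition \ref{prop_key} with $Y=X$ gives a brick $B$ for which $q_B(X)$ and $s_B(X)$ are both at least $|X|/(2K)$.
This is (i), and (ii) follows from \eqref{eq_beta}.

For (iii), let $Z$ be an irreducible component of $\rep(A,d)$ and put $r:=d/(4u^4)$. By (i), the finitely many sets
\[
Z_B:=\{X\in Z\mid q_B(X)\geq r,\ s_B(X)\geq r\}
\]
cover $Z$. So one of them is dense in $Z$, and then $Z_B\times Z_B$ is dense in $Z\times Z$.
By \eqref{eq_beta} we have $\hom(X,Y)\geq r^2$ on $Z_B\times Z_B$.
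This inequality defines a closed subset of $Z\times Z$, because $\Hom(X,Y)$ is the kernel of a matrix whose entries are regular functions of $(X,Y)$.
Hence it holds on all of $Z\times Z$. \qed

\subsection{Proof of Theorem \ref{thm_hom}}
\subsubsection{Upper bound}
Let $A$ be brick-finite. Given $X$ and $Y$, take the chain of \S\ref{sec_filt} attached to $X$ and put
\[
H_j:=\{f\in\Hom(X,Y)\mid f(X_j)=0\}.
\]
Then $\Hom(X,Y)=H_0\supset H_1\supset\cdots\supset H_p=0$.
Every homomorphism sends $X_j$ into $Y_j$, so restriction to $X_j$ gives an injection
\[
H_{j-1}/H_j\hookrightarrow\Hom_k(X_j/X_{j-1},\,Y_j).
\]
By Proposition \ref{prop_key} we get
\[
\dim H_{j-1}/H_j\leq|X/X_{j-1}|\cdot|Y_j|\leq K^2\,\beta(X,Y).
\]
The quotient $H_{j-1}/H_j$ vanishes unless $\T_{j-1}\neq\T_j$, and there are at most $\ell$ such indices. Therefore
\[
\hom(X,Y)\leq\ell K^2\,\beta(X,Y)=4\,\ell\,u^8\,\beta(X,Y).
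\]

\subsubsection{Lower bound}
Let $A$ be arbitrary and let $\U_0\subsetneq\cdots\subsetneq\U_l$ be a chain of torsion classes with $l\geq 1$. We show that $C(A)\geq l$.
For a brick-finite algebra this gives $C(A)\geq\ell$. For a brick-infinite algebra it gives $C(A)=\infty$, by Theorem \ref{thm_known} (c).

By Lemma \ref{lem_layer} we can choose bricks $E_j\in\U_j\cap\U_{j-1}^\perp$ for $1\leq j\leq l$. Then
\begin{equation}\label{eq_ordered}
\Hom(E_i,E_j)=0\quad\text{for }i<j.
\end{equation}
In particular they are pairwise non-isomorphic.
Put $e_j:=\en(E_j)$ and $e:=e_1\cdots e_l$. For a positive integer $t$ we define
\[
a_j:=t^{\,l-j},\qquad b_j:=t^{\,j}e/e_j,\qquad X:=\bigoplus_jE_j^{a_j},\qquad Y:=\bigoplus_jE_j^{b_j}.
\]
We have
\[
\Hom(X,Y)=D_1\oplus\cdots\oplus D_l\oplus R,
\]
where $D_j=\Hom(E_j^{a_j},E_j^{b_j})$ and $R$ is the sum of the spaces $\Hom(E_i^{a_i},E_j^{b_j})$ with $i\neq j$.
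Each $D_j$ has dimension $e\,t^l$. By \eqref{eq_ordered} only pairs $i>j$ contribute to $R$, so $\dim R=O(t^{l-1})$ as $t\to\infty$.

Let $B$ be any brick, and let $f\colon X\to Y$ factor through a direct sum of copies of $B$.
The component of $f$ in $D_j$ is a matrix whose entries are sums of compositions $E_j\to B\to E_j$.
If such a composition is non-zero, then it is invertible. In that case $E_j$ is a direct summand of the indecomposable module $B$, so $B\simeq E_j$.
This happens for at most one $j$. Hence, for a given $B$, all such maps $f$ lie in $D_j\oplus R$ for a single index $j$.
In particular this applies to the matrix block used in \eqref{eq_beta}. We conclude that
\[
\beta(X,Y)\leq e\,t^l+\dim R,\qquad \hom(X,Y)\geq l\,e\,t^l.
\]
Letting $t\to\infty$, we get $C(A)\geq l$. \qed

\section{Applications}\label{sec_app}
\subsection{A dichotomy}
We put
\[
\mu_A(d):=\min\{\en(X)\mid |X|\geq d\}\qquad(d\geq1).
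\]
\begin{cor}
Exactly one of the following holds.
\begin{itemize}
\item[\textup{(1)}] $A$ is brick-finite, and $\mu_A(d)/d^2$ converges to the positive number $c(A)$.
\item[\textup{(2)}] $A$ is brick-infinite, and $\mu_A(d)\leq d$ for infinitely many $d$. If $k$ is algebraically closed, then $\mu_A(d)=1$ for all $d$.
\end{itemize}
\end{cor}
\begin{proof}
We always have $\mu_A(d)\geq c(A)\,d^2$. For $X\neq0$, the modules $X^{\lceil d/|X|\rceil}$ show that
\[
\limsup_{d\to\infty}\mu_A(d)/d^2\leq\en(X)/|X|^2.
\]
So $\mu_A(d)/d^2$ converges to $c(A)$, and (1) follows from Theorem \ref{thm_end}.
A brick-infinite algebra has arbitrarily large bricks by Theorem \ref{thm_known}. Together with \eqref{eq_div} this gives (2).
\end{proof}

\subsection{The largest brick}
The constant $c(A)$ and the dimension of the largest brick bound each other polynomially.
\begin{cor}
Let $k$ be algebraically closed and let $A$ be basic and brick-finite. Let $n$ be the number of simple modules and $b$ the largest dimension of a brick. Then
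\[
\frac{1}{16\,\bigl(n\,|A|\,b^{\,n-1}\bigr)^{8}}\ \leq\ c(A)\ \leq\ \frac{1}{b^2}.
\]
\end{cor}
\begin{proof}
The upper bound is clear. For the lower bound it suffices to show that $u\leq n\,|A|\,b^{\,n-1}$.

Any torsion class is $\Fac M$ for a basic support $\tau$-tilting module $M$, with indecomposable summands $M_1,\ldots,M_m$, $m\leq n$ (\cite{DIJ}, \cite[Theorem 2.7]{AIR}).
Let $P_i^1\to P_i^0\to M_i\to0$ be a minimal projective presentation. We use three known facts.
\begin{itemize}
\item $P_i^0$ and $P_i^1$ have no common non-zero summand (\cite[Proposition 2.5]{AIR}).
\item The $g$-vectors $[P_i^0]-[P_i^1]$ are among the columns of the $g$-matrix $G$ of the associated $\tau$-tilting pair, and $G\in\mathrm{GL}_n(\mathbb Z)$ (\cite[Theorem 5.1]{AIR}).
\item Each column of the transpose of $G^{-1}$ is, up to sign, the dimension vector of a brick (\cite{Tr}).
\end{itemize}
Up to sign, the entries of $G$ are minors of size $n-1$ of the transpose of $G^{-1}$.
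The absolute value of a determinant is at most the product of the $\ell^1$-norms of its columns. So these entries have absolute value at most $b^{\,n-1}$.
Hence $P_i^0$ is a direct summand of the free module of rank $b^{\,n-1}$, and $|M|\leq n\,|A|\,b^{\,n-1}$.
The same argument for $A^{\mathrm{op}}$ deals with the torsion-free classes.
\end{proof}

\subsection{Minimal brick-infinite algebras}
The bound for a brick-finite quotient extends, with an error term, to all modules.
\begin{prop}\label{prop_ideal}
Let $I\subsetneq A$ be an ideal such that $A/I$ is brick-finite. Put $c:=c(A/I)>0$, and let $\eta$ be the largest dimension of $\Ext^1_A(S,S')$ for simple modules $S$, $S'$. Then every $A$-module $X$ satisfies
\[
\en(X)\geq c\,|X|^2-(2c+\eta)\,|X|\,|XI|.
\]
In particular, every brick $B$ satisfies
\[
|BI|\geq\frac{c\,|B|-1}{2c+\eta}.
\]
\end{prop}
\begin{proof}
Put $\bar X:=X/XI$. The space $\Hom(\bar X,X)$ embeds in $\End(X)$, and the sequence
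\[
\Hom(\bar X,X)\longrightarrow\End(\bar X)\longrightarrow\Ext^1_A(\bar X,XI)
\]
is exact. Using composition series, we see that the last term has dimension at most $\eta\,|X|\,|XI|$. Hence
\[
\en(X)\geq c\,\bigl(|X|-|XI|\bigr)^2-\eta\,|X|\,|XI|,
\]
which implies the first inequality. The second follows from \eqref{eq_div}.
\end{proof}

A brick-infinite algebra is called {\it minimal brick-infinite} if all its proper quotients are brick-finite.
The second brick-Brauer--Thrall conjecture reduces to such algebras, and one may further assume that almost all bricks are faithful (\cite[Corollary F]{MP-E}).
We get a linear lower bound for the rank of each element.
\begin{cor}
Let $A$ be minimal brick-infinite and let $0\neq a\in A$. There is $\delta>0$ such that $a$ acts with rank at least $\delta\,|B|$ on every brick $B$ of sufficiently large dimension.
\end{cor}
\begin{proof}
Put $I:=AaA$. Then $BI=(Ba)A$, so $|BI|\leq|Ba|\,|A|$.
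If $I=A$, then $BI=B$ and we are done. Otherwise we apply Proposition \ref{prop_ideal}.
\end{proof}

\subsection{The second brick-Brauer--Thrall conjecture}\label{subsec_conj}
Let $k$ be algebraically closed. We justify the form of the conjecture given in the introduction.
The following lemma is known (cf.\ \cite{MP-hom}); we include the short argument.
\begin{lem}\label{lem_discrete}
The algebra $A$ has finitely many bricks in each dimension if and only if $\hom(X,Y)\geq1$ whenever $X$ and $Y$ lie in one irreducible component of $\rep(A,d)$, $d\geq1$.
\end{lem}
\begin{proof}
Suppose that there are finitely many bricks of dimension at most $d$.
By Lemma \ref{lem_image}, the sets $Z_B$ of \S\ref{subsec_pf_end} with $r=1$ and $|B|\leq d$ cover any component $Z$ of $\rep(A,d)$. The argument given there shows that $\hom\geq1$ on $Z\times Z$.

Conversely, suppose that there are infinitely many bricks of dimension $d$. Then some component $Z$ contains infinitely many of them.
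Their orbits have the largest possible dimension $d^2-1$, so $Z$ has no dense orbit.
Geiss, Labardini-Fragoso and Schr\"oer (\cite{GLS}) proved that, for a component without a dense orbit, the minimum of $\hom$ on $Z\times Z$ is strictly smaller than the minimum of $\en$ on $Z$.
The latter is $1$, so the former is $0$.
\end{proof}
Combining this with Theorem \ref{thm_end}, we obtain the following.
\begin{cor}
The second brick-Brauer--Thrall conjecture holds for $A$ if and only if the set of numbers
\[
\bigl\{\hom(X,Y)/d^2\ \big|\ d\geq1,\ \text{$X$ and $Y$ in one component of $\rep(A,d)$}\bigr\}
\]
either contains $0$ or is bounded away from $0$.
\end{cor}
We do not know whether this alternative holds for every algebra.

\end{document}
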